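\documentclass[reqno]{amsart}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bu}{{\bf u}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bR}{{\bf R}}
\newcommand{\be}{{\bf e}_1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\Eu}{$({\rm E}_{\bf u})$}
\newcommand{\Ep}{$({\rm E}_p)$}
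\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Transonic shocks without symmetry]{Transonic shocks for 3-D compressible inviscid flows without symmetry in cylinders and almost cylindrical nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and local uniqueness of transonic shocks for the three-dimensional steady Euler system in a cylinder with an arbitrary smooth cross-section, and in small $C^{2,\alpha}$ perturbations of it. No symmetry is assumed, and no compatibility condition is imposed at the edges. Only the pressure and the Mach vector of the incoming flow have to be close to constants. When the exit pressure is prescribed, we show that the area of the cross-sections locates the shock, and that the solution is locally unique in slowly diverging or converging nozzles. The proof uses Weber's representation of the velocity and the fact that the entropy produced by the shock is $C^{1,\alpha}$ up to the wall.
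\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The steady motion of an inviscid polytropic gas in $\mathbb R^3$ is described by the Euler system
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu+p\,\mathbb I_3)=0,\qquad \Div(\rho\bu B)=0
\end{equation}
for the state $U=(\bu,\rho,p)$, which consists of the velocity, the density and the pressure. For an adiabatic exponent $\gamma>1$, the Bernoulli invariant, the entropy and the sound speed are
\[
B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac p{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}\rho}.
\]

\begin{definition}\label{def-shock}
Let $U^-$ and $U^+$ be $C^1$ solutions of \eqref{euler} with $\rho,p>0$ on the two sides of a $C^1$ surface, continuous up to that surface. Let $\bn$ be the unit normal pointing to the side of $U^+$, and let $[\,\cdot\,]$ denote the jump. The surface is a \emph{transonic shock} if $|\bu^-|>c^-$, $|\bu^+|<c^+$, and on the surface
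\begin{equation}\label{RH}
[\rho\bu\cdot\bn]=[\rho(\bu\cdot\bn)^2+p]=[B]=0,\quad [\bu]\times\bn={\bf 0},\quad \bu^-\cdot\bn>\bu^+\cdot\bn>0.
\end{equation}
\end{definition}

The two states then form a weak solution of \eqref{euler}. We study such solutions in nozzles close to a cylinder. Following Courant and Friedrichs \cite{CF}, one would like the exit pressure to decide where the shock stands. Near a cylinder this is delicate, because a planar shock can be translated along the axis.

Our starting point is the theorem of Park and Ryu \cite{PR}. They constructed a transonic shock in a circular cylinder, with zero radial velocity at the exit. Their incoming flow is axisymmetric, has constant Bernoulli invariant, and is close to a constant state in $C^{1,\alpha}$ with $\alpha\in(\frac16,1)$. Their theorem does not assert uniqueness. For potential flows, see Chen and Feldman \cite{ChF}. Flows without symmetry in straight ducts were treated by Chen and Yuan \cite{CY} and, for a general section, by Chen \cite{Chen}. In these two papers the shock passes through a given point, and the exit pressure is given up to a constant.

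Fang and Xin \cite{FX} found how the exit pressure locates the shock in an almost flat two-dimensional nozzle; see \cite{FGX} for uniqueness in that setting. Fang and Gao \cite{FG} extended their criterion to axisymmetric flows without swirl in axisymmetric nozzles. Axisymmetric flows with large swirl were studied in \cite{FGXZ}. Recently Weng and Yang \cite{WY} located the shock without symmetry in a rectangular nozzle with flat walls, where a small external force selects the position. For shocks with nonconstant background states in divergent geometries, see \cite{LXY,Park,WXX,WX}. To our knowledge, the location problem has remained open for nozzles with curved walls that are not axisymmetric.

We prove two theorems.
\begin{itemize}
\item Theorem \ref{thm1} gives exactly one solution near the background for each mean position of the shock. It contains the theorem of \cite{PR}. The cross-section is arbitrary, the flow has no symmetry, every $\alpha\in(0,1)$ is allowed, and $B$ may vary by any amount. With a pressure condition at the exit, the wall may be perturbed in any way. The solution is $C^{1,\alpha}$ up to the wall, away from two curves.
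\item Theorem \ref{thm2} locates the shock for a prescribed exit pressure. It carries the criterion of \cite{FX,FG} over to general three-dimensional nozzles. Existence needs only a change of sign, and local uniqueness holds where the area is monotone at a sufficient rate.
\end{itemize}
For a straight duct with a pressure condition and nearly constant data, Theorem \ref{thm1} overlaps with \cite{Chen,CY}. As in \cite{PR}, the supersonic flow is part of the data. We do not cover the large swirl of \cite{FGXZ} or strongly divergent nozzles.

Without symmetry there is no stream function, and at a curved wall the flow cannot be extended by reflection. One must allow the velocity gradient to be unbounded on the curve where the shock meets the wall. The danger is that streamlines carry this singularity along the whole wall. We show that they do not. The shock is perpendicular to the wall, so the singular part of its curvature enters the entropy gradient with a coefficient that vanishes on that curve (Lemma \ref{lem-entropy}). One extra derivative along the curve controls the rest.

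The other tools are borrowed. We write the velocity as a gradient plus a rotational part, and recover the shock from the potential, as in \cite{ChF,PR}. The rotational part is given by the classical transformation of Weber (see \cite{Serrin}). The cancellation that prevents a loss of derivatives in it is the one used by Constantin \cite{Con} for incompressible flows. The reduction to constant $B$ is the substitution principle of Munk and Prim \cite{MP}.

Section \ref{sec2} states the problem and the theorems. In Section \ref{sec3} we reformulate the problem on a fixed cylinder and state its solvability as Theorem \ref{thm3}, which is proved in Section \ref{sec4}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Problems and Main Results}\label{sec2}

Points of $\mathbb R^3$ are written $(x,y)$ with $y=(y_2,y_3)$, and vectors are written $\bv=(v_1,\bv')$. Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$. The mean value of $k$ over $\Omega$ is denoted by $\langle k\rangle$. Fix
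\[
\alpha\in(0,1),\qquad \beta\in[\tfrac{1+\alpha}2,1),\qquad\text{a compact interval } I\subset(-1,1).
\]
For a small $h\in C^{2,\alpha}([-1,1]\times\overline\Omega;\mathbb R^2)$, the nozzle is
\[
\cN:=\Phi((-1,1)\times\Omega),\qquad \Phi(x,y):=(x,\,y+h(x,y)).
\]
Its wall is $\Gamma_{\rm w}:=\Phi([-1,1]\times\partial\Omega)$ and its exit is $\Gamma_{\rm ex}:=\Phi(\{1\}\times\Omega)$. The area of its section at $x$ is $\cA(x)$. For $f:\overline\Omega\to(-1,1)$, put
\[
\mathfrak S_f:=\Phi(\{x=f(y)\}),\qquad \cN_f^+:=\Phi(\{f(y)<x<1,\ y\in\Omega\}).
\]

The state behind a normal shock with supersonic incoming state $(u,\rho,p)$, and its entropy, are
\begin{equation}\label{normal}
\begin{gathered}
u^*=\frac{\gamma-1}{\gamma+1}u+\frac{2\gamma p}{(\gamma+1)\rho u},\qquad \rho^*=\frac{\rho u}{u^*},\qquad p^*=p+\rho u(u-u^*),\\
\mathcal S(u,\rho,p):=p^*(\rho^*)^{-\gamma}.
\end{gathered}
\end{equation}
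Fix positive constants $(u_0^-,\rho_0^-,p_0^-)$ with $(u_0^-)^2>\gamma p_0^-/\rho_0^-$, and let $(u_0^+,\rho_0^+,p_0^+)$ be given by \eqref{normal}. The background states $U_0^\pm:=(u_0^\pm\be,\rho_0^\pm,p_0^\pm)$ have the same Bernoulli invariant $B_0$ and the same mass flux $m_0=\rho_0^\pm u_0^\pm$. The entropy and the Mach number of $U_0^+$ are denoted by $S_0^+$ and $M\in(0,1)$.

For any state $U$, define the normalized state
\[
\widehat U:=(\bu/\lambda,\ \lambda^2\rho,\ p),\qquad \lambda:=\sqrt{B/B_0}.
\]
It has Bernoulli invariant $B_0$, and it depends only on $p$ and the Mach vector $\bu/c$.

We use the following norms.

(i) (\emph{H\"older norms}) The norm of $C^{m,\mu}$ on the closure of a domain is $\|\cdot\|_{m,\mu}$.

(ii) (\emph{Edge norms}) Let $d(y)$ be the distance to $\partial\Omega$. Let $s$ be arc length on $\partial\Omega$, oriented so that $\det(\nu,\partial_sy)=1$. Choose $d_0>0$ so that $(s,d)$ are smooth coordinates on $\{d<d_0\}$. Choose a smooth $\omega$ with values in $[0,1]$, equal to $1$ for $d\le d_0/2$ and to $0$ for $d\ge3d_0/4$. Define smooth vector fields on $\overline\Omega$ by
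\[
Z:=\omega(d)\partial_s,\qquad V:=\omega(2d)\partial_d.
\]
They commute, because $\omega(d)=1$ on the support of $V$. Let $Q:=(0,1)\times\Omega$, with coordinates $(t,y)$. For $\bx\in\Omega$ put $r_\bx:=d(\bx)$. For $\bx\in Q$ let $r_\bx$ be the distance to the edges $\{0,1\}\times\partial\Omega$. The spaces $X(\Omega)$ and $X(Q)$ consist of the $C^1$ functions for which
\begin{align*}
\|k\|_X:={}&\|k\|_{0,\beta}+\|Zk\|_{0,\alpha}+\sup_{\bx}r_\bx^{1-\beta}|\nabla k(\bx)|\\
&+\sup_{\bx\ne\tilde\bx}\min(r_\bx,r_{\tilde\bx})^{1+\alpha-\beta}\frac{|\nabla k(\bx)-\nabla k(\tilde\bx)|}{|\bx-\tilde\bx|^\alpha}
\end{align*}
is finite. Without the term $\|Zk\|_{0,\alpha}$, this is the usual weighted H\"older norm.

(iii) (\emph{Norm of a shock solution}) Let $\Theta_t$ be the flow of $V$. Write $f=\xi+g$ with $\xi=\langle f\rangle$, put $\ell:=1-\xi$, and define
\begin{equation}\label{Psi}
\chi(t,y):=\xi+\ell t+(1-t)^2g(\Theta_ty),\qquad \Psi_f(t,y):=\Phi(\chi(t,y),y).
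\end{equation}
If $\xi\in I$ and $\|\nabla f\|_X$ is small, then $\Psi_f$ is a $C^{1,\beta}$ diffeomorphism of $\overline Q$ onto $\overline{\cN_f^+}$, and it is $C^2$ in $Q$. For a flow $U$ in $\cN_f^+$ we set
\[
\tn{(f,U)}:=\|\nabla f\|_{X(\Omega)}+\|\widehat U\circ\Psi_f-U_0^+\|_{X(Q)}.
\]

\begin{problem}\label{prob}
Let $U^-\in C^{1,\alpha}(\overline\cN)$ be a supersonic solution of \eqref{euler} with $\rho^-,p^->0$, whose velocity is tangent to $\Gamma_{\rm w}$. Let $p_{\rm ex}\in C^{1,\alpha}(\overline{\Gamma_{\rm ex}})$. Find $f\in C^1(\overline\Omega)$ and $U\in C^1(\cN_f^+)\cap C^0(\overline{\cN_f^+})$ with the following properties.
\begin{itemize}
\item[(a)] $U$ is a subsonic solution of \eqref{euler} in $\cN_f^+$, and $\rho,p,u_1>0$ in $\overline{\cN_f^+}$.
\item[(b)] $\bu$ is tangent to $\Gamma_{\rm w}$.
\item[(c)] $\mathfrak S_f$ is a transonic shock from $U^-$ to $U$.
\item[(d)] On $\Gamma_{\rm ex}$, one of the following conditions, chosen in advance, holds:
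\begin{itemize}
\item[\Eu] $\Div_y(\sqrt B\rho\bu')=0$. In this case we assume $h\equiv0$ and put $p_{\rm ex}:=p_0^+$.
\item[\Ep] $p=p_{\rm ex}+\kappa$ for some constant $\kappa$, which is not prescribed.
\end{itemize}
\end{itemize}
\end{problem}

The size of the perturbation is
\[
\sigma:=\|h\|_{2,\alpha}+\|\widehat U^--U_0^-\|_{1,\alpha}+\|p_{\rm ex}-p_0^+\|_{1,\alpha}.
\]
Throughout the paper, constants depend only on the \emph{data} $(U_0^-,\gamma,\Omega,\alpha,\beta,I)$ and on the choice of $d_0$ and $\omega$.

\begin{theorem}\label{thm1}
There are $\sigma_1,\delta_1,C>0$, depending only on the data, such that the following holds for $\sigma\le\sigma_1$ and for either exit condition. For every $\xi\in I$, Problem \ref{prob} has exactly one solution $(f_\xi,U_\xi)$ with $\langle f_\xi\rangle=\xi$ and $\tn{(f_\xi,U_\xi)}\le\delta_1$. It satisfies
\begin{equation}\label{est1}
\tn{(f_\xi,U_\xi)}\le C\sigma,
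\end{equation}
and, for $\xi,\tilde\xi\in I$,
\begin{equation}\label{est2}
\|\nabla f_\xi-\nabla f_{\tilde\xi}\|_{0,\alpha}+\|\widehat U_\xi\circ\Psi_{f_\xi}-\widehat U_{\tilde\xi}\circ\Psi_{f_{\tilde\xi}}\|_{0,\alpha}\le C\sigma|\xi-\tilde\xi|.
\end{equation}
Its entropy and Bernoulli invariant belong to $C^{1,\alpha}(\overline{\cN_{f_\xi}^+})$, and
\[
\|B-B_0\|_{1,\alpha}\le C\|B^--B_0\|_{1,\alpha}.
\]
\end{theorem}

\begin{remark}
Let $\Omega$ be the unit disc, $h\equiv0$, $\xi=0$, and let $U^-$ be axisymmetric with $B^-\equiv B_0$. Impose \Eu. By uniqueness the solution is axisymmetric. So \Eu\ reads $\partial_r(r\rho u_r)=0$, which means $u_r=0$ on the exit. This is the problem of \cite{PR}. Their estimate, which has weight exponent $\alpha$ along the whole wall, follows from \eqref{est1}, which has exponent $\beta>\alpha$ at the edges only.
\end{remark}

\begin{remark}
The constants do not depend on $B^-$. For example, let $h\equiv0$ and $U^-=(u(y)\be,\rho(y),p_0^-)$, where $u>0$ is any $C^{1,\alpha}$ function. The theorem applies whenever $u\sqrt\rho$ is close to $u_0^-\sqrt{\rho_0^-}$ in $C^{1,\alpha}$ and $p_{\rm ex}$ is close to $p_0^+$. The vorticity can thus be arbitrarily large.
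\end{remark}

We now prescribe the exit pressure exactly. Put $\Pi:=\rho u_1^2+p$, let $\Pi_0$ be its common value at $U_0^\pm$, and define
\begin{gather*}
K_1:=\frac{1-M^2}{1+(\gamma-1)M^2},\qquad K_2:=u_0^+\frac{2+(\gamma-1)M^2}{1+(\gamma-1)M^2},\\
\mathcal P:=\int_{\Gamma_{\rm ex}}\Big(K_1(p_{\rm ex}-p_0^+)+K_2(\widehat\rho^{\,-}\widehat u_1^{\,-}-m_0)-(\Pi^--\Pi_0)\Big)\,dy,\\
\mathcal F(\xi):=(p_0^+-p_0^-)\big(\cA(1)-\cA(\xi)\big)-\mathcal P.
\end{gather*}
The function $\mathcal F$ is computed directly from $h$, $U^-$ and $p_{\rm ex}$, and it is $O(\sigma)$. Call $(f,U)$ a \emph{solution with exit pressure $p_{\rm ex}$} if it solves Problem \ref{prob} with \Ep\ and $\kappa=0$, and if $\langle f\rangle\in I$ and $\tn{(f,U)}\le\delta_1$.

\begin{theorem}\label{thm2}
Let $\sigma\le\sigma_1$, and let $\kappa(\xi)$ be the constant in \Ep\ for $(f_\xi,U_\xi)$. There is $C_0>0$, depending only on the data, such that $\mathcal E:=K_1\cA(1)\kappa-\mathcal F$ satisfies
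\begin{equation}\label{area}
|\mathcal E(\xi)|\le C_0\sigma^2,\qquad |\mathcal E(\xi)-\mathcal E(\tilde\xi)|\le C_0\sigma^2|\xi-\tilde\xi|\qquad(\xi,\tilde\xi\in I).
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] (Necessity) Every solution with exit pressure $p_{\rm ex}$ has $|\mathcal F(\langle f\rangle)|\le C_0\sigma^2$.
\item[(ii)] (Existence) If $\xi_1,\xi_2\in I$, $\mathcal F(\xi_1)>C_0\sigma^2$ and $\mathcal F(\xi_2)<-C_0\sigma^2$, then there is a solution with exit pressure $p_{\rm ex}$ and with $\langle f\rangle$ between $\xi_1$ and $\xi_2$.
\item[(iii)] (Uniqueness) If $(p_0^+-p_0^-)|\cA'|>C_0\sigma^2$ on an interval $I'\subset I$, then at most one solution with exit pressure $p_{\rm ex}$ has $\langle f\rangle\in I'$. Moreover, $\kappa$ is strictly decreasing on $I'$ if $\cA'>0$, and strictly increasing if $\cA'<0$.
\end{itemize}
\end{theorem}

\begin{remark}
For an axisymmetric nozzle with uniform inflow, $\mathcal F(\xi)=0$ is, to first order, the criterion of \cite{FG}. For an example without symmetry, take any $\Omega$ and $h=\varepsilon xy$. Then $\cN$ is part of a slender cone. Let $U^-$ be the radial supersonic flow from its vertex with $U^-(0,0)=U_0^-$, and let $p_{\rm ex}-p_0^+=O(\varepsilon)$ in $C^{1,\alpha}$. Then $\sigma=O(\varepsilon)$ and $\cA'=2\varepsilon(1+\varepsilon x)|\Omega|$. So (iii) holds on all of $I$ for small $\varepsilon>0$, and (ii) holds when the mean of $p_{\rm ex}$ lies in an interval of length comparable to $\varepsilon$.
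\end{remark}

\section{Reformulation of Problem \ref{prob} via Weber's transformation}\label{sec3}

In this section and the next, we assume $B^-\equiv B_0$ and look for solutions with $B\equiv B_0$. Then
\[
\rho=H(S,\bu):=\Big[\frac{\gamma-1}{\gamma S}\Big(B_0-\frac12|\bu|^2\Big)\Big]^{1/(\gamma-1)},
\]
and \eqref{euler} is equivalent to
\begin{equation}\label{crocco}
\Div(\rho\bu)=0,\qquad \curl\bu\times\bu=\frac{\rho^{\gamma-1}}{\gamma-1}\nabla S.
\end{equation}
At $U_0^+$, the derivative of $\bu\mapsto H(S,\bu)\bu$ is $\rho_0^+\diag(1-M^2,1,1)$. Hence, near $U_0^+$, the state $U$ is a smooth function of $(\rho\bu,S)$.

\begin{lemma}\label{lem-RH}
Let $U^-$, $U$, $\bn$ be close to $U_0^-$, $U_0^+$, $\be$, with $B^-=B=B_0$. Then \eqref{RH} is equivalent to
\[
[\bu]\times\bn={\bf 0},\qquad[\rho\bu\cdot\bn]=0,\qquad S=\mathcal S(\bu^-\cdot\bn,\rho^-,p^-).
\]
\end{lemma}

\begin{proof}
The only solution of \eqref{RH} is obtained by keeping the tangential velocity $\bu^-_{\rm tan}$ and applying \eqref{normal} to $(\bu^-\cdot\bn,\rho^-,p^-)$. It is close to $U_0^+$ and satisfies the three conditions. No other nearby state satisfies them, because $\tau\mapsto H(S,\bu^-_{\rm tan}+\tau\bn)\tau$ is strictly increasing near $u_0^+$.
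\end{proof}

Fix $\xi\in I$, and write $\Psi=\Psi_f$ and $J=\det D\Psi$. We compose all physical quantities with $\Psi$, keeping their names. Define $\bj$, $\bq$, $\bW$ and $\vartheta$ on $Q$ by
\begin{equation}\label{defs}
\begin{aligned}
m_0\be+\bj&=J(D\Psi)^{-1}\rho\bu,&\qquad \bq&=(D\Psi)^T(\bu-u_0^+\be),\\
\bW&=\frac{m_0\be+\bj}{m_0+j_1},&\vartheta&=\frac{J\rho^\gamma}{(\gamma-1)(m_0+j_1)}.
\end{aligned}
\end{equation}
Our main unknowns are $g$ and $\bj$. Together with $S$, they determine $\rho\bu$, and hence $U$, $\bq$ and $\vartheta$.

The field $(D\Psi)^T\be=\nabla\chi$ is a gradient, and $(D\Psi)^{-1}\bu=(m_0+j_1)\bW/(J\rho)$. So the Piola identity and the invariance of the exterior derivative turn \eqref{crocco} into
\begin{equation}\label{crocco2}
\Div\bj=0,\qquad \curl\bq\times\bW=\vartheta\nabla S\qquad\text{in }Q.
\end{equation}
We solve the second equation by Weber's formula, with auxiliary unknowns $\varphi$, $\eta$, ${\bf a}=(a_i)$ and ${\bf b}=(b_i)$:
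\begin{equation}\label{system}
\left\{\begin{aligned}
&\Div\bj=0,\qquad \bq=\nabla\varphi+\bv,\qquad \bv:=\sum_{i=1}^3a_i\nabla b_i+\eta\nabla S,\\
&\bW\cdot\nabla(S,{\bf a},{\bf b})=0,\qquad \bW\cdot\nabla\eta=\vartheta.
\end{aligned}\right.
\end{equation}

\emph{(i) Conditions on the shock.} The shock is parametrized by $\Sigma:=\Psi(0,\cdot)$. With $D\Phi$ and $U^-\circ\Phi$ evaluated at $(f(y),y)$, put
\[
\bn(\bz):=(D\Phi)^{-T}(1,-\bz)\quad(\bz\in\mathbb R^2),\qquad \bn_{\rm w}:=(D\Phi)^{-T}(0,\nu)\quad(y\in\partial\Omega).
\]
Then $\bn(\nabla g)$ is normal to the shock and $\bn_{\rm w}$ is normal to the wall. For a solution these two vectors are orthogonal on $\partial\Omega$, but for an iterate they need not be. We therefore correct the slope by
\begin{equation}\label{defect}
\bm\epsilon:=\omega(d)\,e(s)\,\nu(s),\qquad e:=\frac{\bn(\nabla g)\cdot\bn_{\rm w}}{|\bn_{\rm w}|^2}\Big|_{\partial\Omega}.
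\end{equation}
On $\partial\Omega$ we have $\bn(\nabla g+\bm\epsilon)=\bn(\nabla g)-e\,\bn_{\rm w}$, and so
\begin{equation}\label{perp}
\bn(\nabla g+\bm\epsilon)\cdot\bn_{\rm w}=0\qquad\text{on }\partial\Omega.
\end{equation}
Define functions on $\Omega$ by
\begin{gather*}
u_{\rm n}:=\bu^-\cdot\frac{\bn(\nabla g+\bm\epsilon)}{|\bn(\nabla g+\bm\epsilon)|},\qquad S_{\rm sh}:=\mathcal S(u_{\rm n},\rho^-,p^-),\\
G_0:=(\partial_2\Sigma\times\partial_3\Sigma)\cdot\rho^-\bu^--m_0.
\end{gather*}
We prescribe
\begin{equation}\label{bc-shock}
j_1=G_0,\quad \varphi=(u_0^--u_0^+)g,\quad (S,\eta,{\bf a},{\bf b})=(S_{\rm sh},\,0,\,\bu^--u_0^-\be,\,\Sigma)\quad\text{on }\{t=0\}.
\end{equation}
Since $m_0+j_1=(\partial_2\Psi\times\partial_3\Psi)\cdot\rho\bu$, the first condition says that $[\rho\bu\cdot\bn]=0$. Since $(D\Sigma)^T\be=\nabla g$, the values of $\varphi,\eta,{\bf a},{\bf b}$ in \eqref{bc-shock} give
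\begin{equation}\label{tangential}
(\bq-\nabla\varphi-\bv)'=(D\Sigma)^T(\bu-\bu^-)\qquad\text{on }\{t=0\}.
\end{equation}

\emph{(ii) Conditions on the wall and the exit.} The slip condition is
\begin{equation}\label{bc-wall}
\bj'\cdot\nu=0\qquad\text{on }[0,1]\times\partial\Omega.
\end{equation}
In the case \Eu\ we have $\bj'=\ell\rho\bu'$ at $t=1$. For $\bj\in X(Q)$ satisfying \eqref{bc-wall}, the gradient of $\bj'(1,\cdot)$ is integrable, so \Eu\ is equivalent to
\begin{equation}\label{bc-u}
\int_\Omega\bj'(1,y)\cdot\nabla\zeta\,dy=0\qquad\text{for all }\zeta\in C^1(\overline\Omega).
\end{equation}
In the case \Ep\ we prescribe
\begin{equation}\label{bc-p}
j_1=G_1:=P-\langle P\rangle+\langle G_0\rangle,\qquad P:=j_1+\frac{1-M^2}{u_0^+}(p-p_{\rm ex})\qquad\text{on }\{t=1\}.
\end{equation}
The divergence theorem gives $\langle j_1(1,\cdot)\rangle=\langle G_0\rangle$. So \eqref{bc-p} holds if and only if $p-p_{\rm ex}$ is constant on the exit.

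\begin{theorem}\label{thm3}
There are $\sigma_2,\delta_0,C>0$, depending only on the data, such that the following holds for $\sigma\le\sigma_2$ and $\xi\in I$. The system \eqref{system} with \eqref{bc-shock}, \eqref{bc-wall}, and either \eqref{bc-u} or \eqref{bc-p}, has exactly one solution with
\[
\langle g\rangle=0,\qquad\|\nabla g\|_X+\|\bj\|_X\le\delta_0,\qquad \varphi,S,\eta,{\bf a},{\bf b}\in C^{1,\alpha}(\overline Q).
\]
It satisfies $\|\nabla g\|_X+\|\bj\|_X+\|S-S_0^+\|_{1,\alpha}\le C\sigma$. The map $\xi\mapsto(\nabla g,\bj,S)$ is Lipschitz with values in $C^{0,\alpha}$, with constant at most $C\sigma$.
\end{theorem}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

We build a map that preserves a small ball of $X$ and contracts in $C^{0,\alpha}$. Section \ref{sec41} sets up the iteration. Section \ref{sec42} treats the transported quantities, Section \ref{sec43} the linear elliptic problem, and Section \ref{sec44} the fixed point.

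\subsection{Iteration sets}\label{sec41}

\begin{lemma}\label{lem-X}
\begin{itemize}
\item[(a)] $X$ is an algebra that contains $C^{1,\alpha}$ and is preserved by composition with smooth functions. Its closed balls are closed in $C^{0,\alpha}$. Restriction to $t=0$ or $t=1$ is bounded from $X(Q)$ to $X(\Omega)$. Restriction to $\partial\Omega$ is bounded from $X(\Omega)$ to $C^{1,\alpha}(\partial\Omega)$.
\item[(b)] $\int_0^1\|k(t,\cdot)\|_{1,\alpha}\,dt\le C\|k\|_{X(Q)}$.
\item[(c)] The map $k\mapsto k(\Theta_ty)$ is bounded from $X(\Omega)$ to $X(Q)$, and from $C^{0,\alpha}(\overline\Omega)$ to $C^{0,\alpha}(\overline Q)$.
\item[(d)] If $\bm\tau\in C^{0,\beta}(\overline\Omega;\mathbb R^2)$ and $\bm\tau\cdot\nu=0$ on $\partial\Omega$, then
\[
\|\bm\tau\cdot\nabla k\|_{0,\alpha}\le C\|\bm\tau\|_{0,\beta}\|k\|_{X(\Omega)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the chain rule and the Arzel\`a--Ascoli theorem. For its last assertion, note that $Z=\partial_s$ on $\partial\Omega$.

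For (b), we have $r_{(t,y)}\ge\min(t,1-t)$, and $\min(t,1-t)^{\beta-\alpha-1}$ is integrable because $\beta>\alpha$.

For (c), the map $(t,y)\mapsto\Theta_ty$ is smooth, and
\[
d(\Theta_ty)\ge\min\{d(y)+t,\,d_0/4\}\ge r_{(t,y)}/C.
\]
This gives the weighted bounds. Since $Z$ commutes with $V$, we also have $Z(k\circ\Theta_t)=(Zk)\circ\Theta_t$.

For (d), normalize both norms on the right to $1$. Write $\bm\tau=(\bm\tau\cdot Z)Z+\bm\tau_0$. The first part contributes $(\bm\tau\cdot Z)Zk$, which is bounded in $C^{0,\alpha}$. The field $\bm\tau_0$ vanishes on $\partial\Omega$, so $|\bm\tau_0|\le Cd^\beta$ and
\[
|\bm\tau_0\cdot\nabla k|\le Cd^{2\beta-1}\le Cd^\alpha.
\]
Take $y,\tilde y$ with $d:=d(y)\ge d(\tilde y)$. If $|y-\tilde y|\ge d/2$, this bound controls the H\"older quotient. Otherwise $d(\tilde y)\ge d/2$, and the difference of the two values of $\bm\tau_0\cdot\nabla k$ is at most
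\[
C|y-\tilde y|^\beta d^{\beta-1}+Cd^\beta d^{\beta-1-\alpha}|y-\tilde y|^\alpha\le Cd^{2\beta-1-\alpha}|y-\tilde y|^\alpha.
\]
The last exponent of $d$ is nonnegative.
\end{proof}

Let $\sigma\le\delta\le\delta_*$. Here $\delta_*\le1$ depends only on the data and is so small that all expressions below are defined. Put
\[
\mathcal I(\delta):=\{(g,\bj):\ \langle g\rangle=0,\ \eqref{bc-wall}\text{ holds},\ \|\nabla g\|_{X(\Omega)}+\|\bj\|_{X(Q)}\le\delta\}.
\]
For two points of $I\times\mathcal I(\delta)$, put
\[
\Delta:=|\xi-\tilde\xi|+\|\nabla g-\nabla\tilde g\|_{0,\alpha}+\|\bj-\tilde\bj\|_{0,\alpha}.
\]
By Lemma \ref{lem-X}(a), $\mathcal I(\delta)$ is complete for this distance when $\xi$ is fixed.

Let $T$ be a function on $Q$ or $\Omega$ that depends on $(\xi,g,\bj)$, and let $\tilde T$ be its value at $(\tilde\xi,\tilde g,\tilde\bj)$. We write
\begin{align*}
T\in\cO_0&\quad\text{if}\quad\|T\|_X\le C&&\text{and}\quad\|T-\tilde T\|_{0,\alpha}\le C\Delta,\\
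T\in\cO_1&\quad\text{if}\quad\|T\|_X\le C\delta&&\text{and}\quad\|T-\tilde T\|_{0,\alpha}\le C\Delta,\\
T\in\cO_2&\quad\text{if}\quad\|T\|_X\le C(\sigma+\delta^2)&&\text{and}\quad\|T-\tilde T\|_{0,\alpha}\le C\delta\Delta,
\end{align*}
with $C$ independent of $\sigma$ and $\delta$. We write $T\in\cO_i^*$ if the first bound holds for $\|T\|_{1,\alpha}$.

Smooth functions of elements of $\cO_0$ lie in $\cO_0$. Also $\cO_0\cO_1\subset\cO_1$, $\cO_0\cO_2\subset\cO_2$ and $\cO_1\cO_1\subset\cO_2$. Taylor's formula therefore gives the following rule for smooth $\mathcal G$ and for $T_1\in\cO_1$, $T_2\in\cO_2$:
\begin{equation}\label{rule}
\mathcal G(\cdot,0,0)\equiv0\ \text{ and }\ \partial_{T_1}\mathcal G(\cdot,0,0)\equiv0\quad\Longrightarrow\quad\mathcal G(\xi,T_1,T_2)\in\cO_2.
\end{equation}

By Lemma \ref{lem-X}(c), $\nabla\chi-\ell\be\in\cO_1$. For $k\in C^{1,\alpha}([-1,1]\times\overline\Omega)$, the function $k(\chi,y)$ has $C^{1,\alpha}$ norm at most $C\|k\|_{1,\alpha}$. Moreover,
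\[
k(\chi,y)-k(\tilde\chi,y)=(\chi-\tilde\chi)\int_0^1\partial_xk(\tilde\chi+\tau(\chi-\tilde\chi),y)\,d\tau
\]
has $C^{0,\alpha}$ norm at most $C\|k\|_{1,\alpha}\Delta$. Hence
\begin{equation}\label{data}
\cD:=(Dh,\ U^-\circ\Phi-U_0^-)(\chi,y)\in\cO_2^*,\qquad \Sigma\in\cO_0^*,\qquad D\Psi\in\cO_0.
\end{equation}
When $\cD=0$ we have $\partial_2\Sigma\times\partial_3\Sigma=(1,-\nabla g)$, and so $G_0=0$. By \eqref{rule}, $G_0\in\cO_2$.

\subsection{Transport of the entropy and of Weber's variables}\label{sec42}

The next lemma is the key point. The entropy is a function of the slope of the shock, yet it is more regular than that slope.

\begin{lemma}\label{lem-entropy}
$S_{\rm sh}-S_0^+\in\cO_2^*$.
\end{lemma}

\begin{proof}
The function $e$ in \eqref{defect} is a smooth function of $s$ and of the restrictions of $\cD|_{t=0}$ and $\nabla g$ to $\partial\Omega$. It vanishes when these restrictions vanish. By Lemma \ref{lem-X}(a), $\bm\epsilon\in\cO_1^*$.

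Write $u_{\rm n}=\mathfrak u(\cD,\bz)$ at $t=0$, where $\bz=\nabla g+\bm\epsilon\in\cO_1$ and $\mathfrak u=\bu^-\cdot\bn(\bz)/|\bn(\bz)|$. Since $\mathfrak u(0,\bz)=u_0^-(1+|\bz|^2)^{-1/2}$, we obtain
\[
u_{\rm n}-u_0^-\in\cO_2,\qquad \bm\tau:=\partial_\bz\mathfrak u(\cD,\bz)\in\cO_1.
\]
On $\partial\Omega$, the derivative of $\bn(\bz)$ in the direction $\nu$ is $-\bn_{\rm w}$. The slip condition for $\bu^-$ and \eqref{perp} give
\[
\bm\tau\cdot\nu=-\frac{\bu^-\cdot\bn_{\rm w}}{|\bn(\bz)|}+\frac{(\bu^-\cdot\bn(\bz))\,(\bn(\bz)\cdot\bn_{\rm w})}{|\bn(\bz)|^3}=0\qquad\text{on }\partial\Omega.
\]
For $i=2,3$, the chain rule and the symmetry of $D^2g$ give
\[
\partial_iu_{\rm n}=\partial_\cD\mathfrak u\cdot\partial_i\cD+\bm\tau\cdot\partial_i\bm\epsilon+\bm\tau\cdot\nabla(\partial_ig)\qquad\text{in }\Omega.
\]
The first two terms are bounded in $C^{0,\alpha}$ by $C(\sigma+\delta^2)$. The third is bounded by $C\delta^2$, by Lemma \ref{lem-X}(d) with $k=\partial_ig$. Thus $u_{\rm n}-u_0^-\in\cO_2^*$. The claim follows from \eqref{data} and the smoothness of $\mathcal S$.
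\end{proof}

\begin{lemma}\label{lem-transport}
Let $\bw\in X(Q;\mathbb R^2)$ satisfy $\|\bw\|_X\le1$, and $\bw\cdot\nu=0$ on $[0,1]\times\partial\Omega$. For $\theta\in X(Q)$ and $k_0\in C^{1,\alpha}(\overline\Omega)$, the problem
\[
\partial_tk+\bw\cdot\nabla_yk=\theta,\qquad k(0,\cdot)=k_0
\]
has a unique solution in $C^1(Q)\cap C^0(\overline Q)$. It satisfies $\|k\|_{1,\alpha}\le C(\|k_0\|_{1,\alpha}+\|\theta\|_X)$. For two such problems,
\[
\|k-\tilde k\|_{0,\alpha}\le C\big(\|k_0-\tilde k_0\|_{0,\alpha}+\|\theta-\tilde\theta\|_{0,\alpha}+\|k\|_{1,\alpha}\|\bw-\tilde\bw\|_{0,\alpha}\big).
\]
\end{lemma}

\begin{proof}
Extend $\bw(t,\cdot)$ to $\mathbb R^2$ by a bounded linear extension operator. By Lemma \ref{lem-X}(b), its $C^{1,\alpha}$ norm is integrable in $t$. So the problem $\partial_\tau Y=\bw(\tau,Y)$, $Y|_{\tau=t}=y$ has a unique solution $Y(\tau;t,y)$, which is Lipschitz in all its arguments. Since $\bw$ is tangent to $\partial\Omega$, each $Y(\tau;t,\cdot)$ is a diffeomorphism of $\overline\Omega$. Gronwall's inequality for $D_yY$ and for its differences gives $\|Y(\tau;t,\cdot)\|_{1,\alpha}\le C$. The only possible solution is
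\begin{equation}\label{char}
k(t,y)=k_0(Y(0;t,y))+\int_0^t\theta(\tau,Y(\tau;t,y))\,d\tau.
\end{equation}

Let $K:=\|k_0\|_{1,\alpha}+\|\theta\|_X$. By Lemma \ref{lem-X}(b), the function \eqref{char} satisfies $\sup_t\|k(t,\cdot)\|_{1,\alpha}\le CK$. It is Lipschitz and solves the equation almost everywhere. The equation then gives
\[
\|k(t,\cdot)-k(\tilde t,\cdot)\|_{0,\alpha}\le CK|t-\tilde t|.
\]
By the interpolation inequality $\sup_\Omega|\nabla\psi|\le C\|\psi\|_{0,\alpha}^\alpha\|\psi\|_{1,\alpha}^{1-\alpha}$, the gradient $\nabla_yk$ is $\alpha$-H\"older in $t$ as well. Using the equation once more for $\partial_tk$, we get $\|k\|_{1,\alpha}\le CK$.

Formula \eqref{char} also bounds $\|k\|_{0,\alpha}$ by $C(\|k_0\|_{0,\alpha}+\|\theta\|_{0,\alpha})$. Apply this bound to $k-\tilde k$, which solves the equation with field $\tilde\bw$ and source $\theta-\tilde\theta-(\bw-\tilde\bw)\cdot\nabla_yk$.
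\end{proof}

For $(g,\bj)\in\mathcal I(\delta)$, we have $\bW=(1,\bw)$ with $\bw\in\cO_1$ tangent to $\partial\Omega$. We first solve the equations for $S,{\bf a},{\bf b}$ in \eqref{system}, with the initial values \eqref{bc-shock}. This defines $\vartheta$, and we then solve for $\eta$. By \eqref{data} and Lemmas \ref{lem-entropy} and \ref{lem-transport},
\begin{equation}\label{transported}
S-S_0^+,\ {\bf a}\in\cO_2^*,\qquad \vartheta\in\cO_0,\qquad {\bf b},\ \eta\in\cO_0^*.
\end{equation}
The field $\bv$ is only $C^{0,\alpha}$. Modulo gradients it has one more derivative (compare \cite{Con}).

\begin{lemma}\label{lem-weber}
There is a bilinear map $\bR$ such that, for $a,b\in C^{1,\alpha}(\overline Q)$, the field $a\nabla b-\bR(a,b)$ is the gradient of a function in $C^{1,\alpha}(\overline Q)$, and
\begin{gather*}
\|\bR(a,b)\|_{1,\alpha}\le C\|a\|_{1,\alpha}\|b\|_{1,\alpha},\\
\|\bR(a,b)\|_{0,\alpha}\le C\min\{\|a\|_{0,\alpha}\|b\|_{1,\alpha},\ \|a\|_{1,\alpha}\|b\|_{0,\alpha}\}.
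\end{gather*}
\end{lemma}

\begin{proof}
Extend $a$ and $b$ to functions supported in a fixed ball of $\mathbb R^3$, by a linear operator that is bounded on both $C^{0,\alpha}$ and $C^{1,\alpha}$. Higher order reflections across the ends and then across the wall provide one. Let $\mathsf G$ be convolution with $1/(4\pi|\bx|)$. It maps $C^{0,\alpha}$ functions supported in that ball boundedly into $C^{2,\alpha}(\overline Q)$ \cite[Chapter 4]{GT}. Put
\[
\bR(a,b):=\curl\mathsf G(\nabla a\times\nabla b)=\curl\curl\mathsf G(a\nabla b)=-\curl\curl\mathsf G(b\nabla a).
\]
The three expressions give the three bounds. The second one also shows that $a\nabla b-\bR(a,b)=-\nabla\Div\mathsf G(a\nabla b)$.
\end{proof}

From \eqref{transported}, bilinearity and Lemma \ref{lem-weber}, we obtain $\varphi_\bv\in C^{1,\alpha}(\overline Q)$ with
\begin{equation}\label{R}
\bv=\nabla\varphi_\bv+\bR,\qquad \bR:=\sum_{i=1}^3\bR(a_i,b_i)+\bR(\eta,S-S_0^+)\in\cO_2^*.
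\end{equation}

\subsection{The linear boundary value problem}\label{sec43}

For $\xi\in I$, put
\[
\Lambda=\diag(\lambda_1,\lambda_2,\lambda_2):=\rho_0^+\diag\big((1-M^2)/\ell,\ \ell,\ \ell\big).
\]

\begin{problem}\label{prob-lin}
Given $\bF$ on $Q$ and $G_0,G_1$ on $\Omega$, find $\phi\in C^1(\overline Q)$ such that ${\bf k}:=\Lambda\nabla\phi+\bF$ satisfies
\begin{equation}\label{weak}
\int_Q{\bf k}\cdot\nabla\zeta=\int_\Omega G_1\,\zeta(1,\cdot)-\int_\Omega G_0\,\zeta(0,\cdot).
\end{equation}
In the case \Ep, we assume $\langle G_0\rangle=\langle G_1\rangle$, and $\zeta\in C^1(\overline Q)$ is arbitrary. In the case \Eu, we put $G_1=0$, take only those $\zeta$ that vanish at $t=1$, and require in addition that ${\bf k}$ satisfies \eqref{bc-u}.
\end{problem}

\begin{lemma}\label{lem-elliptic}
Let $\mu\in\{\alpha,\beta\}$. For data in $C^{0,\mu}$, Problem \ref{prob-lin} has a solution, unique up to a constant, and
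\begin{equation}\label{ell1}
\|\nabla\phi\|_{0,\mu}\le C(\|\bF\|_{0,\mu}+\|G_0\|_{0,\mu}+\|G_1\|_{0,\mu}).
\end{equation}
For data in $X$, we have $\|\nabla\phi\|_X\le CK$, where $K:=\|\bF\|_X+\|G_0\|_X+\|G_1\|_X$.
\end{lemma}

\begin{proof}
We use the classical estimate for the conormal problem \cite[Chapter 5]{Lie}, on $\Omega$ and on the periodic cylinder $(\mathbb R/4\mathbb Z)\times\Omega$. It states the following. Let $A$ be a constant positive definite matrix, and let $\psi\in H^1$ satisfy $\int(A\nabla\psi+\bF)\cdot\nabla\zeta=\int k\zeta$ for all $\zeta$ that are $C^1$ up to the boundary. Then
\begin{equation}\label{classical}
\|\nabla\psi\|_{0,\mu}\le C(\|\bF\|_{0,\mu}+\|k\|_{L^\infty}).
\end{equation}

{\bf 1.} (Proof of \eqref{ell1}) For zero data in the case \Eu, condition \eqref{bc-u} forces $\phi(1,\cdot)$ to be constant. In both cases, uniqueness then follows by testing with $\phi$ minus a constant.

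Any $k\in C^{0,\mu}(\overline\Omega)$ is the value of $\partial_t\psi$ at $t=0$ for some $\psi\in C^{1,\mu}(\overline Q)$ that vanishes near $t=1$ and satisfies $\|\psi\|_{1,\mu}\le C\|k\|_{0,\mu}$. Indeed, extend $k$ to $\mathbb R^2$, take a mollifier $\varrho$, and multiply $t\int k(y-tz)\varrho(z)\,dz$ by a cutoff in $t$. The first derivatives of this integral expression have the form $\int k(y-tz)\tilde\varrho(z)\,dz$ with $\tilde\varrho\in C_c^\infty$, so they lie in $C^{0,\mu}(\overline Q)$. The same construction works at $t=1$.

In the case \Ep, choose in this way $\psi$ with $\lambda_1\partial_t\psi+F_1=G_i$ at $t=i$, for $i=0,1$. Put ${\bf H}:={\bf 0}$.

In the case \Eu, let $\phi_1$ be the function on $\Omega$ with mean zero for which
\[
{\bf H}:=\lambda_2\nabla\phi_1+\bF'(1,\cdot)
\]
is orthogonal to all gradients. It is estimated by \eqref{classical}. Condition \eqref{bc-u} says that $\phi(1,\cdot)=\phi_1$, up to a constant. Choose $\psi$ equal to $\phi_1$ near $t=1$, with $\lambda_1\partial_t\psi+F_1=G_0$ at $t=0$.

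In both cases put
\[
\tilde\phi:=\phi-\psi,\qquad \tilde\bF:=\bF+\Lambda\nabla\psi-\big((1-t)G_0+tG_1,\ {\bf H}\big).
\]
Then \eqref{weak} becomes
\[
\int_Q(\Lambda\nabla\tilde\phi+\tilde\bF)\cdot\nabla\zeta=\int_Q(G_1-G_0)\zeta,
\]
with $\tilde\phi(1,\cdot)=0$ in the case \Eu. The Lax--Milgram theorem gives a solution in $H^1(Q)$. By construction, $\tilde F_1=0$ at $t=0$. At $t=1$ we have $\tilde F_1=0$ in the case \Ep, and $\tilde\bF'={\bf 0}$ in the case \Eu.

Reflect $\tilde\phi$ evenly across $t=0$. Across $t=1$, reflect it evenly in the case \Ep\ and oddly in the case \Eu. Give $\tilde\bF'$ and the right-hand side the same parity as $\tilde\phi$, and give $\tilde F_1$ the opposite parity. Each component of $\tilde\bF$ vanishes where it is reflected oddly, so the extended field lies in $C^{0,\mu}$. Now \eqref{classical} on the periodic cylinder gives \eqref{ell1}.

{\bf 2.} (Weighted estimate) Let the data lie in $X$. By Step 1, $\|\nabla\phi\|_{0,\beta}\le CK$. Fix $\bx\in Q$ and put $r=r_\bx$. For a small $c_0>0$ depending only on $\Omega$, the ball $\mathcal B$ of radius $c_0r$ about $\bx$ meets at most one of the wall and the two ends. Let $L$ be the first order Taylor polynomial of $\phi$ at $\bx$. In $\mathcal B\cap Q$,
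\[
|\phi-L|+r|\nabla(\phi-L)|\le CKr^{1+\beta},\qquad \Div(\Lambda\nabla(\phi-L))=-\Div\bF.
\]
Writing $[\,\cdot\,]_\alpha$ for the H\"older seminorm there, we have
\[
|\Div\bF|+r^\alpha[\Div\bF]_\alpha\le CKr^{\beta-1}.
\]
On a face with a flux condition, let $k$ be the Neumann datum of $\phi-L$. Then $|k|\le CKr^\beta$ by the first display. The boundary condition expresses $k$ through $\bF$, $G_i$ and $\nabla L$, and it gives $|\nabla k|+r^\alpha[\nabla k]_\alpha\le CKr^{\beta-1}$.

On the exit in the case \Eu, the Dirichlet datum is $\phi_1-L$. The same argument in $\Omega$, with interior estimates only, gives $|D^2\phi_1|+r^\alpha[D^2\phi_1]_\alpha\le CKr^{\beta-1}$ on that part of $\mathcal B$.

The local Schauder estimates \cite[Chapter 6]{GT}, scaled to $\mathcal B$, now yield
\[
|D^2\phi|+r^\alpha[D^2\phi]_\alpha\le CKr^{\beta-1}\qquad\text{in }\tfrac12\mathcal B\cap Q.
\]
This bounds the two weighted terms of $\|\nabla\phi\|_X$.

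{\bf 3.} (Derivative along the edges) Let $\Xi_\tau$ be the flow of $Z$, acting on $\overline Q$ through the variable $y$. It preserves each face. For $|\tau|\le1$, put $J_\tau=\det D\Xi_\tau$ and
\[
\phi^\tau=\phi\circ\Xi_\tau,\qquad {\bf k}^\tau=J_\tau(D\Xi_\tau)^{-1}{\bf k}\circ\Xi_\tau,\qquad G_i^\tau=J_\tau\,G_i\circ\Xi_\tau.
\]
A change of variables shows that ${\bf k}^\tau$ satisfies \eqref{weak} with the data $G_i^\tau$. It also satisfies \eqref{bc-u} in the case \Eu. Moreover, ${\bf k}^\tau=\Lambda\nabla\phi^\tau+\bF^\tau$ with
\[
\bF^\tau=J_\tau(D\Xi_\tau)^{-1}\bF\circ\Xi_\tau+\big(J_\tau(D\Xi_\tau)^{-1}\Lambda(D\Xi_\tau)^{-T}-\Lambda\big)\nabla\phi^\tau.
\]
We have $D\Xi_\tau=\mathbb I_3+O(\tau)$ in $C^1$, and $k\circ\Xi_\tau-k=\int_0^\tau(Zk)\circ\Xi_{\tau'}\,d\tau'$ for $k\in X$. Hence $\bF^\tau-\bF$ and $G_i^\tau-G_i$ have $C^{0,\alpha}$ norms at most $CK|\tau|$. Applying \eqref{ell1} with $\mu=\alpha$ to $\phi^\tau-\phi$, we get
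\[
\|(\nabla\phi)\circ\Xi_\tau-\nabla\phi\|_{0,\alpha}\le CK|\tau|.
\]
Dividing by $\tau$ and letting $\tau\to0$ gives $\|Z\nabla\phi\|_{0,\alpha}\le CK$.
\end{proof}

For data in $X$, the field ${\bf k}$ is therefore $C^1$ away from the edges. It satisfies $\Div{\bf k}=0$ and the boundary conditions pointwise.

\subsection{Proof of Theorem \ref{thm3}}\label{sec44}

The proof has three steps.

{\bf 1.} (Nonlinear terms) Let $(\xi,g,\bj)\in I\times\mathcal I(\delta)$. Let $S,\eta,{\bf a},{\bf b}$ be as in \eqref{transported}, and define $U$ and $\bq$ by \eqref{defs}. We claim that
\begin{equation}\label{N}
{\bf N}:=\bq-\Lambda^{-1}\bj\in\cO_2,\qquad G_1\in\cO_2.
\end{equation}
Both $\bq$ and $p$ are smooth functions of $\xi$, $T_1=(\bj,\nabla\chi-\ell\be)\in\cO_1$ and $T_2=(\cD,S-S_0^+)\in\cO_2$. When $T_2=0$, we have $J=\partial_t\chi$ and $J^{-1}(D\Psi)\be=\be$. If also $\bj={\bf 0}$, then $\bq={\bf 0}$ and $p=p_0^+$, whatever the value of $\nabla\chi$. At $T_1=0$, $T_2=0$, a variation $\dot\bj$ produces the variation $\diag(1,\ell^{-1},\ell^{-1})\dot\bj$ of $\rho\bu$. It therefore produces
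\[
\dot\bq=\diag(\ell,1,1)\dot\bu=\Lambda^{-1}\dot\bj,\qquad \dot p=-m_0\dot u_1=-\frac{u_0^+}{1-M^2}\,\dot\bj\cdot\be.
\]
The function $p_{\rm ex}\circ\Psi(1,\cdot)-p_0^+$ does not depend on the iterate and lies in $\cO_2$. So \eqref{rule} applies to ${\bf N}$ and to $P$, which proves \eqref{N}.

{\bf 2.} (The iteration map) Let $\phi$ solve Problem \ref{prob-lin} with $\bF:=\Lambda(\bR-{\bf N})$, with $G_0$, and with $G_1$ from \eqref{bc-p} in the case \Ep. Put $\varphi:=\phi-\varphi_\bv$, and normalize $\phi$ by $\langle\varphi(0,\cdot)\rangle=0$. Define
\[
\mathcal J_\xi(g,\bj):=(g^\sharp,\bj^\sharp),\qquad g^\sharp:=\frac{\varphi(0,\cdot)}{u_0^--u_0^+},\qquad \bj^\sharp:=\Lambda\nabla\phi+\bF.
\]
Then $\langle g^\sharp\rangle=0$, and $\bj^\sharp$ satisfies \eqref{bc-wall}.

The data of the linear problem lie in $\cO_2$, so Lemma \ref{lem-elliptic} gives $\|\nabla\phi\|_X\le C(\sigma+\delta^2)$. For two iterates, $\phi-\tilde\phi$ solves Problem \ref{prob-lin} with the data
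\[
\bF-\tilde\bF+(\Lambda-\tilde\Lambda)\nabla\tilde\phi,\qquad G_i-\tilde G_i.
\]
By \eqref{ell1}, it follows that $\nabla\phi\in\cO_2$, and hence $\bj^\sharp\in\cO_2$. By \eqref{R} and \eqref{bc-shock},
\[
(u_0^--u_0^+)\nabla g^\sharp=(\nabla\phi+\bR)'\big|_{t=0}-(D\Sigma)^T(\bu^--u_0^-\be)\in\cO_2.
\]
Thus there is $C_*\ge1$ such that
\begin{equation}\label{contraction}
\begin{gathered}
\|\nabla g^\sharp\|_X+\|\bj^\sharp\|_X\le C_*(\sigma+\delta^2),\\
\|\nabla g^\sharp-\nabla\tilde g^\sharp\|_{0,\alpha}+\|\bj^\sharp-\tilde\bj^\sharp\|_{0,\alpha}\le C_*\delta\Delta.
\end{gathered}
\end{equation}

{\bf 3.} (The fixed point) Put $\delta_0:=\min\{\delta_*,1/(2C_*)\}$ and $\sigma_2:=\delta_0/(2C_*)$. For every $\delta\in[2C_*\sigma,\delta_0]$, the map $\mathcal J_\xi$ is a contraction of $\mathcal I(\delta)$ into itself. So it has exactly one fixed point in $\mathcal I(\delta_0)$, and this point lies in $\mathcal I(2C_*\sigma)$. By \eqref{contraction} with $\delta=2C_*\sigma$, the fixed points for $\xi$ and $\tilde\xi$ are at distance at most $4C_*^2\sigma|\xi-\tilde\xi|$. The assertions about $S$ follow from \eqref{transported}.

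It remains to identify fixed points with solutions. For $\phi=\varphi+\varphi_\bv$, the identity $\bj=\Lambda(\nabla\phi+\bR-{\bf N})$ is the same as $\bq=\nabla\varphi+\bv$. So a fixed point solves \eqref{system} and all the boundary conditions. Conversely, for a solution, $S,\eta,{\bf a},{\bf b}$ are the functions constructed in Section \ref{sec42}, by the uniqueness in Lemma \ref{lem-transport}. Then $\varphi+\varphi_\bv$ solves the linear problem of Step 2. By the uniqueness in Lemma \ref{lem-elliptic}, $(g,\bj)$ is a fixed point. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec5}

In Steps 1 and 2 we assume $B^-\equiv B_0$.

{\bf 1.} (Existence) Take the solution given by Theorem \ref{thm3}. Put $f=\xi+g$ and define $U$ by \eqref{defs}. The difference $U-U_0^+$ is a smooth function of $\xi$ and of $(\bj,\nabla\chi-\ell\be,\cD,S-S_0^+)$, and it vanishes when the latter does. So Theorem \ref{thm3} and \eqref{data}, with $\delta=2C_*\sigma$, give \eqref{est1} and \eqref{est2}. For small $\sigma$, the inequalities required in Problem \ref{prob} follow.

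From \eqref{system} we get
\[
\curl\bq=\sum_{i=1}^3\nabla a_i\times\nabla b_i+\nabla\eta\times\nabla S.
\]
This holds in the sense of distributions, and hence pointwise, since both sides are continuous in $Q$. Use the identity
\[
(\nabla a\times\nabla b)\times\bW=(\bW\cdot\nabla a)\nabla b-(\bW\cdot\nabla b)\nabla a
\]
and the transport equations. We obtain \eqref{crocco2}, so $U$ solves \eqref{euler}. The conditions on the wall and the exit hold by Section \ref{sec3}.

On the shock, the mass flux is continuous by \eqref{bc-shock}. By \eqref{tangential}, $\bu-\bu^-$ is a multiple of $\bn(\nabla g)$. This multiple is not zero, because $u_0^+\ne u_0^-$. Both $\bu$ and $\bu^-$ are tangent to the wall, so $\bn(\nabla g)\cdot\bn_{\rm w}=0$ on $\partial\Omega$. Thus $\bm\epsilon\equiv{\bf 0}$, and $u_{\rm n}$ is the true normal velocity ahead of the shock. Lemma \ref{lem-RH} gives \eqref{RH}.

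{\bf 2.} (Uniqueness) Let $(f,U)$ be a solution with $B\equiv B_0$, $\langle f\rangle=\xi$ and $\tn{(f,U)}\le\delta_1$. Define $g=f-\xi$, and define $\bj$ by \eqref{defs}. Then $\|\nabla g\|_X+\|\bj\|_X\le C(\delta_1+\sigma)$. Choose $\delta_1$, and then $\sigma_1\le\sigma_2$, so that this is at most $\delta_0$ and the right-hand side of \eqref{est1} is at most $\delta_1$.

As in Step 1, \eqref{RH} and the slip conditions give $\bm\epsilon\equiv{\bf 0}$. So $j_1=G_0$ and $S=S_{\rm sh}$ at $t=0$. By \eqref{crocco2}, $\bW\cdot\nabla S=0$. Lemmas \ref{lem-entropy} and \ref{lem-transport} then give $S\in C^{1,\alpha}(\overline Q)$. Use Lemma \ref{lem-transport} to define $\eta,{\bf a},{\bf b}$, and to define $\varphi$ by
\[
\bW\cdot\nabla\varphi=\bW\cdot\bq,
\]
all with the initial values \eqref{bc-shock}. By the uniqueness in Theorem \ref{thm3}, it suffices to show that ${\bf c}:=\bq-\nabla\varphi-\bv$ vanishes.

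By construction, ${\bf c}\cdot\bW=0$. Let $\mathcal Y(t,y):=(t,Y(t;0,y))$, so that $\partial_t\mathcal Y=\bW\circ\mathcal Y$. For $i=2,3$,
\[
({\bf c}\circ\mathcal Y)\cdot\partial_i\mathcal Y=(\bq\circ\mathcal Y)\cdot\partial_i\mathcal Y-\partial_i(\varphi\circ\mathcal Y)-{\bf a}(0,y)\cdot\partial_i\Sigma-(\eta\circ\mathcal Y)\,\partial_iS_{\rm sh}.
\]
This function is continuous on $\overline Q$, and it vanishes at $t=0$ by \eqref{tangential}. In $Q$, the chain rule and \eqref{crocco2} give
\begin{align*}
\partial_t\big((\bq\circ\mathcal Y)\cdot\partial_i\mathcal Y\big)&=\big((\curl\bq\times\bW)\circ\mathcal Y\big)\cdot\partial_i\mathcal Y+\partial_i\big((\bq\cdot\bW)\circ\mathcal Y\big)\\
&=\partial_t(\eta\circ\mathcal Y)\,\partial_iS_{\rm sh}+\partial_t\partial_i(\varphi\circ\mathcal Y).
\end{align*}
So $({\bf c}\circ\mathcal Y)\cdot\partial_i\mathcal Y$ is independent of $t$, and it vanishes. The vectors $\bW\circ\mathcal Y$, $\partial_2\mathcal Y$, $\partial_3\mathcal Y$ form a basis. Hence ${\bf c}={\bf 0}$.

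{\bf 3.} (Variable Bernoulli invariant) Let $U$ solve \eqref{euler}, and let $\lambda>0$ be a $C^1$ function with $\bu\cdot\nabla\lambda=0$. The substitution $U\mapsto(\bu/\lambda,\lambda^2\rho,p)$ multiplies $\rho\bu$ by $\lambda$ and divides $B$ by $\lambda^2$. It leaves $\rho\bu\otimes\bu$, $p$ and the Mach number unchanged. So it produces another solution \cite{MP}. It also preserves \eqref{RH} if $\lambda$ is continuous across the shock.

The function $B$ is constant on streamlines and continuous across the shock. Hence $\widehat U^-$ is an incoming flow with Bernoulli invariant $B_0$. If $(f,U)$ solves Problem \ref{prob} for $U^-$, then $(f,\widehat U)$ solves it for $\widehat U^-$; note that both exit conditions involve only $\widehat U$.

Conversely, let $(f,\widehat U)$ be the solution for $\widehat U^-$ from Steps 1 and 2. The function $B$ must solve $\bW\cdot\nabla B=0$ with $B=B^-$ at $t=0$. By Lemma \ref{lem-transport}, this problem has exactly one solution. It is positive and satisfies $\|B-B_0\|_{1,\alpha}\le C\|B^--B_0\|_{1,\alpha}$. Reversing the substitution with $\lambda=\sqrt{B/B_0}$ gives the required $U$, and shows that it is unique. Its entropy is $\lambda^{2\gamma}\widehat S$, which lies in $C^{1,\alpha}$. Since $\Psi_f$ is a $C^{1,\beta}$ diffeomorphism, the $C^{1,\alpha}$ bounds carry over to $\overline{\cN_f^+}$. \qed

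\section{Proof of Theorem \ref{thm2}}\label{sec6}

The quantities $p$ and $\Pi$ are unchanged by normalization, so we may assume $B^-\equiv B\equiv B_0$. For a family of functions $T_\xi$, write $T=O_{\rm L}(\sigma^m)$ if
\[
\sup|T_\xi|\le C\sigma^m,\qquad \sup|T_\xi-T_{\tilde\xi}|\le C\sigma^m|\xi-\tilde\xi|.
\]
The exponents $m$ add under multiplication. By \eqref{est1} and \eqref{est2}, the functions $g$, $U\circ\Psi-U_0^+$ and $p^-\circ\Psi-p_0^-$ are $O_{\rm L}(\sigma)$. The functions $\chi$ and $\partial_t\chi$ are $O_{\rm L}(1)$.

{\bf 1.} (Conservation laws) Both $U$ and $U^-$ solve \eqref{euler} in $\cN_f^+$. They have the same fluxes of mass and momentum through $\mathfrak S_f$, and they are tangent to the wall. The divergence theorem gives
\begin{equation}\label{cons}
\int_{\Gamma_{\rm ex}}(\rho u_1-\rho^-u_1^-)=0,\qquad \int_{\Gamma_{\rm ex}}(\Pi-\Pi^-)=-\int_{\Gamma_{\rm w}\cap\partial\cN_f^+}(p-p^-)\,n_1\,dS,
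\end{equation}
where $n_1$ is the first component of the outer unit normal.

{\bf 2.} (The wall integral) In the coordinates $(x,s)$ on the wall,
\[
-n_1\,dS=\varpi\,dx\,ds,\qquad \varpi:=\det(\partial_xh,\partial_s(y+h)).
\]
We have $\|\varpi\|_{C^1}\le C\sigma$ and $\int_{\partial\Omega}\varpi(x,s)\,ds=\cA'(x)$. Put $p_*:=p_0^+-p_0^->0$. The last term of \eqref{cons} equals
\begin{align*}
p_*\big(\cA(1)-\cA(\xi)\big)&-p_*\int_{\partial\Omega}\int_0^1g\,\varpi(\xi+\tau g,s)\,d\tau\,ds\\
&+\int_{\partial\Omega}\int_0^1\big((p-p^-)\circ\Psi-p_*\big)\,\varpi(\chi,s)\,\partial_t\chi\,dt\,ds.
\end{align*}
Each integrand contains two factors that are $O_{\rm L}(\sigma)$. Hence
\begin{equation}\label{wall}
\int_{\Gamma_{\rm ex}}(\Pi-\Pi^-)=p_*\big(\cA(1)-\cA(\xi)\big)+O_{\rm L}(\sigma^2).
\end{equation}

{\bf 3.} (The exit integral) With $m:=\rho u_1$, Bernoulli's law reads
\[
\frac12u_1^2+\frac12|\bu'|^2+\frac{\gamma pu_1}{(\gamma-1)m}=B_0.
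\]
Near $U_0^+$, it determines $u_1$ as a smooth function of $(p,m,\bu')$. Linearizing at $U_0^+$, and using $\gamma p_0^+=m_0u_0^+/M^2$, we find
\[
m_0\dot u_1=\frac{u_0^+\dot m-\gamma M^2\dot p}{1+(\gamma-1)M^2}.
\]
Since $\Pi=mu_1+p$, this gives $\dot\Pi=K_1\dot p+K_2\dot m$. By Taylor's formula, on the exit,
\[
\Pi-\Pi_0=K_1(p_{\rm ex}+\kappa-p_0^+)+K_2(\rho u_1-m_0)+O_{\rm L}(\sigma^2).
\]
Integrate over $\Gamma_{\rm ex}$, which does not depend on $\xi$, and use the first identity in \eqref{cons}. We get
\[
\int_{\Gamma_{\rm ex}}(\Pi-\Pi^-)=K_1\cA(1)\kappa+\mathcal P+O_{\rm L}(\sigma^2).
\]
Comparison with \eqref{wall} proves \eqref{area}.

{\bf 4.} By the uniqueness in Theorem \ref{thm1}, the solutions with exit pressure $p_{\rm ex}$ are exactly the pairs $(f_\xi,U_\xi)$ with $\kappa(\xi)=0$. So (i) follows from \eqref{area}. The function $\kappa$ is continuous, and under the hypothesis of (ii) we have $\kappa(\xi_1)>0>\kappa(\xi_2)$. The intermediate value theorem gives (ii). Finally, $\kappa$ is Lipschitz, and
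\[
|K_1\cA(1)\kappa'+p_*\cA'|\le C_0\sigma^2\qquad\text{almost everywhere in }I.
\]
Under the hypothesis of (iii), $\kappa'$ has the sign of $-\cA'$ almost everywhere in $I'$. So $\kappa$ is strictly monotone on $I'$ and has at most one zero there. \qed

\end{document}
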